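\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cont}{\mathfrak c}
\newcommand{\V}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\grp}[1]{\langle #1\rangle}

\title[Precompact groups without convergent sequences]{Precompact groups without convergent sequences are virtually nilpotent}
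\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Thom, a finitely generated precompact group without non-trivial convergent sequences is virtually abelian. We find what is true for arbitrary groups: every precompact group without non-trivial convergent sequences has an open nilpotent subgroup $N$ such that $N/Z(N)$ has finite exponent. Nilpotency cannot be improved, even for countably compact groups. For each $d$ we construct (in ZFC) a countably compact group without infinite compact subsets whose subgroups of finite index all have nilpotency class $d$. We also describe the varieties whose free groups of rank $\cont$ admit pseudocompact topologies without infinite compact subsets. Finally, we show that a compact abelian group is determined by all its dense $\kappa$-bounded subgroups exactly when its weight is at most $\kappa^+$, and we settle four questions of Dikranjan and Shakhmatov on determining subgroups.
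\end{abstract}

\maketitle

{\em Topological groups are Hausdorff throughout.} A group is {\em precompact} if it is a dense subgroup of a compact group. Pseudocompact groups are precompact, and a dense subgroup of a compact group is pseudocompact if and only if it is $G_\delta$-dense \cite{CR}. A space is {\em $\kappa$-bounded} if its subsets of size at most $\kappa$ have compact closure. A sequence is {\em non-trivial} if it is not eventually constant.

We write $Z(G)$, $Z_k(G)$ and $G'$ for the centre, the $k$th term of the upper central series and the commutator subgroup of $G$, and $C_G(X)$ for the centralizer of $X$. A group has a property {\em virtually} if some subgroup of finite index has it. A {\em representation} of $G$ is a homomorphism, not necessarily continuous, into a unitary group $U(n)$, and $\|\cdot\|$ is the operator norm. The {\em Bohr topology} of $G$ is the weak topology of all its representations. The symbols $\T$, $\cont$ and $w(X)$ stand for the circle group, the cardinality of the continuum and the weight of $X$.

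\section{Introduction}

Every infinite compact group contains a non-trivial convergent sequence. Dense subgroups of compact abelian groups behave differently. Glicksberg \cite{Gl} showed that an abelian group with its Bohr topology has no infinite compact subsets, and Sirota \cite{Si} found an infinite pseudocompact group without non-trivial convergent sequences. Van Douwen's problem, which asked for a countably compact example in ZFC, was solved by Hru\v s\'ak, van Mill, Ramos-Garc\'\i a and Shelah:

\begin{theorem}\label{HMRS}\cite{HMRS}
There is an infinite countably compact Boolean group without non-trivial convergent sequences.
\end{theorem}

Recent refinements include torsion-free abelian examples \cite{TR} and Boolean examples with countably compact countable power \cite{RST}.

Dikranjan and Shakhmatov \cite{DS} studied compact subsets of dense subgroups without assuming commutativity. For every variety generated by its finite groups, they gave the free group of rank $\cont$ a pseudocompact topology without {\em uncountable} compact subsets. They also observed that ``uncountable'' cannot be replaced by ``infinite'' in the variety of all groups \cite[Corollary 5.5 and Remark 5.7]{DS}. The obstacle is the following theorem of Thom, whose case of groups without free subgroups is due to Hern\'andez \cite{He}.

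\begin{theorem}\label{Thom}\cite{Th}
A finitely generated precompact group without non-trivial convergent sequences is virtually abelian.
\end{theorem}

Theorem \ref{Thom} places no restriction on locally finite groups, for instance on dense subgroups of $L^\cont$ with $L$ finite. Moreover, an infinite pseudocompact group is never finitely generated. This leaves the general problem open.

\begin{question}\label{mainQ}
How far from abelian can a precompact, pseudocompact or countably compact group without non-trivial convergent sequences be?
\end{question}

The answer turns out to be the same for the three classes: {\em such a group is virtually nilpotent, and every nilpotency class occurs.}

The paper is arranged as follows. Section \ref{sec:structure} states the structure theorem and its consequences. Section \ref{sec:nilpotent} contains the converse results: non-commutative versions of Theorem \ref{HMRS}, and the exact list of varieties in which the result of \cite{DS} can be improved from ``uncountable'' to ``infinite''. Section \ref{sec:determination} turns to large compact subsets, which govern the duality theory of dense subgroups, and answers Questions 10.6, 10.7 and 10.9 of \cite{DS}. The main proofs occupy Sections \ref{sec:proofA}--\ref{sec:proofC}. Section \ref{sec:examples} contains examples, one of which answers Question 2.5 of \cite{DS}, and Section \ref{sec:final} lists what remains open.

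\section{The structure of precompact groups without convergent sequences}\label{sec:structure}

\begin{definition}
A sequence $(g_k)$ in a group $G$ is {\em summable} if $g_k\ne e$ for all $k$ and $\sum_k\|\rho(g_k)-1\|<\infty$ for every representation $\rho$ of $G$.
\end{definition}

By the Peter--Weyl theorem, a summable sequence is a non-trivial sequence converging to $e$ in every precompact group topology on $G$. Our main theorem is therefore purely algebraic.

\begin{theorem}\label{A}
A group $G$ without summable sequences has a nilpotent normal subgroup $N$ of finite index such that $N/Z(N)$ has finite exponent. Moreover, $N$ is open in every group topology on $G$.
\end{theorem}

The proof is given in Section \ref{sec:proofA}.

\begin{corollary}\label{Acor}
Let $G$ be a precompact group without non-trivial convergent sequences. Then $G$ has an open nilpotent normal subgroup $N$ such that $N/Z(N)$ has finite exponent. If $G$ is connected, then it is abelian. If $G$ is torsion-free, then it is virtually abelian.
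\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{A}. If $G$ is connected, then $N=G$, and the completion of $G/Z(G)$ is a compact connected group of finite exponent, hence trivial. If $G$ is torsion-free, then so is $N/Z(N)$, because $N$ is nilpotent. Thus $N=Z(N)$.
\end{proof}

In particular, if a compact group is not virtually nilpotent, then {\em each} of its dense subgroups contains a non-trivial convergent sequence. For countably compact subgroups more is true.

\begin{corollary}\label{Cantor}
A countably compact group $G$ that is not virtually nilpotent contains a copy of the Cantor set.
\end{corollary}

\begin{proof}
Let $K$ be the completion of $G$ and let $(g_k)$ be a summable sequence in $G$. Passing to a subsequence, we can find continuous representations $\rho_k$ of $K$ with
\[
\|\rho_k(g_k)-1\|>2\sum_{j>k}\|\rho_k(g_j)-1\|.
\]
For $\varepsilon\in\{0,1\}^\omega$, the products $g_0^{\varepsilon_0}\cdots g_k^{\varepsilon_k}$ converge in every continuous representation of $K$, uniformly in $\varepsilon$. Their limits define a continuous map $f:\{0,1\}^\omega\to K$. Its values lie in $G$, since $G$ is countably compact. If $\varepsilon$ and $\varepsilon'$ first differ at $k$, then $\rho_k(f(\varepsilon))\ne\rho_k(f(\varepsilon'))$. So $f$ is an embedding.
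\end{proof}

\section{Nilpotent groups without infinite compact subsets}\label{sec:nilpotent}

Our second theorem shows that ``nilpotent'' in Corollary \ref{Acor} cannot be replaced by ``abelian'', or by any bound on the class.

\begin{theorem}\label{B}
For every prime $p$ and every $d\ge1$, there is a countably compact $p$-group $G$ of size $\cont$ such that all compact subsets of $G$ are finite and every subgroup of finite index in $G$ is nilpotent of class exactly $d$.
\end{theorem}

The Bohr topology of this group is finer than the given one, so it has no infinite compact subsets either. Hence Glicksberg's theorem holds for some groups that are not virtually abelian, and Theorem \ref{Thom} fails without finite generation.

For relatively free groups, the condition in Theorem \ref{A} is also sufficient.

\begin{theorem}\label{C}
For a non-trivial variety $\V$ of groups, the following are equivalent:
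\begin{itemize}
\item[(i)] some $\V$-free group of infinite rank admits a precompact group topology without non-trivial convergent sequences;
\item[(ii)] the $\V$-free group of rank $\cont$ admits a pseudocompact group topology without infinite compact subsets;
\item[(iii)] $\V$ is nilpotent and satisfies the identity $[x^m,y]=e$ for some $m\ge1$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{Ccor}
For a non-trivial finite group $L$, the following are equivalent:
\begin{itemize}
\item[(i)] $L^\cont$ has a dense subgroup without non-trivial convergent sequences;
\item[(ii)] $L^\cont$ has a dense pseudocompact subgroup without infinite compact subsets;
\item[(iii)] $L$ is nilpotent.
\end{itemize}
\end{corollary}

Theorem \ref{B} is proved in Section \ref{sec:proofB}, and the other two statements in Section \ref{sec:proofC}.

\section{Determination by $\kappa$-bounded and countably compact subgroups}\label{sec:determination}

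A dense subgroup $D$ of a compact abelian group $G$ {\em determines} $G$ if the restriction map $\widehat G\to\widehat D$ is a topological isomorphism for the compact-open topologies \cite{CRT}. This happens exactly when $\widehat D$ is discrete. Following \cite{DS}, we call $D$ {\em projectively $w$-compact} if every continuous homomorphic image $H$ of $D$ has a compact subset of weight $w(H)$. Determining subgroups have this property \cite[Corollary 2.4]{DS}.

Dikranjan and Shakhmatov proved that $G$ is metrizable if all its dense pseudocompact subgroups determine it. Under CH, they obtained the same conclusion from dense countably compact subgroups \cite[Corollary 4.8]{DS}. For $\kappa$-bounded subgroups the threshold is higher.

\begin{theorem}\label{D}
For a compact abelian group $G$ and an infinite cardinal $\kappa$, the following are equivalent:
\begin{itemize}
\item[(i)] $w(G)\le\kappa^+$;
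\item[(ii)] every dense $\kappa$-bounded subgroup of $G$ determines $G$;
\item[(iii)] every dense $\kappa$-bounded subgroup of $G$ is projectively $w$-compact.
\end{itemize}
\end{theorem}

The proof is in Section \ref{sec:proofC}. The case $\kappa=\omega$ answers \cite[Question 10.7]{DS} negatively, as conjectured there. Recall that the pseudointersection number $\mathfrak p$ exceeds $\omega_1$ under MA${}+\neg$CH.

\begin{corollary}\label{Dcor}
Assume $\mathfrak p>\omega_1$. A compact abelian group $G$ is determined by all its dense countably compact subgroups if and only if $w(G)\le\omega_1$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{D}. Suppose that $w(G)\le\omega_1<\mathfrak p$ and that $D$ is a dense countably compact subgroup of $G$. Every point in the closure in $G$ of a countable subset of $D$ is the limit of a sequence from that subset, and so belongs to $D$. Thus $D$ is $\omega$-bounded, and Theorem \ref{D} applies.
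\end{proof}

Consequently, the two statements proved under CH in \cite[Theorem 4.7 and Corollary 4.8]{DS} are independent of ZFC, and Martin's Axiom does not imply them. This answers \cite[Question 10.6]{DS}. Under $\mathfrak p>\omega_1$, every dense countably compact subgroup of $\T^{\omega_1}$ or $\Z(p)^{\omega_1}$ has a compact subset of weight $\omega_1$, which is uncountable. This answers \cite[Question 10.9]{DS} negatively.

\section{Proof of Theorem \ref{A}}\label{sec:proofA}

An {\em equation} over a group $H$ is an element $w(x)$ of the free product $H*\grp x$. A {\em solution set} in $H$ is a set of the form $\{h\in H:w(h)=e\text{ for all }w\in S\}$, where $S$ is any set of equations. Solution sets are closed in every group topology, and they are preserved by intersections and conjugation. Centralizers and the subgroups $Z_k(H)$ are solution sets.

It is classical that solution sets in a linear group satisfy the descending chain condition; see \cite{Br,BMR}. The starting point of the proof is that, in the absence of summable sequences, this condition passes from the linear images of a group to the group itself.

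\begin{lemma}\label{DCC}
If $G$ has no summable sequence, then solution sets in $G$ satisfy the descending chain condition.
\end{lemma}

\begin{proof}
Suppose that $S_0\supsetneq S_1\supsetneq\cdots$ are solution sets. Choose $a_k\in S_k\setminus S_{k+1}$ and an equation $w_k$ that holds on $S_{k+1}$ but fails at $a_k$. Then $g_k=w_k(a_k)\ne e$, and $w_j(a_k)=e$ whenever $j<k$.

Let $\rho:G\to U(n)$ be a representation. Applying $\rho$ to the coefficients of $w_j$ gives an equation $w_j^\rho$ defining a Zariski closed subset of $GL_n(\C)$. By Hilbert's basis theorem, there is $k_0$ such that the equations $w_j^\rho$ with $j<k_0$ imply all the others. For $k\ge k_0$, the matrix $\rho(a_k)$ satisfies these equations. Hence $\rho(g_k)=w_k^\rho(\rho(a_k))=1$. So $(g_k)$ is summable, a contradiction.
\end{proof}

Let $\NN$ be the class of groups in which solution sets satisfy the descending chain condition and no proper subgroup of finite index is a solution set.

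\begin{lemma}\label{component}
\begin{itemize}
\item[(i)] If solution sets in $G$ satisfy the descending chain condition, then $G$ has a normal subgroup $N\in\NN$ of finite index which is a solution set.
\item[(ii)] If $H\in\NN$ and a normal subgroup $Z$ of $H$ is a solution set, then $H/Z\in\NN$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $N$ be minimal among the subgroups of finite index that are solution sets. Intersecting $N$ with its conjugates shows that it is normal. Every solution set in $N$ is a solution set in $G$, so $N\in\NN$.

(ii) If the equations $u$ define $Z$, then the equations $u(w(x))$ define $\{h:w(h)\in Z\}$. Hence preimages of solution sets in $H/Z$ are solution sets in $H$.
\end{proof}

In the next two lemmas, $H\in\NN$ and $A$ is an abelian normal subgroup of $H$ with the following property, for some integer $n$:
\begin{itemize}
\item[($*$)] the points of $H$ are separated by homomorphisms $\varphi$ such that the centralizer of $\varphi(A)$ has index at most $n$ in $\varphi(H)$.
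\end{itemize}
We write $A$ additively and regard it as a left $\Z[H]$-module under conjugation. Ideals are two-sided, and $\ann(B)$ is the annihilator of a submodule $B$. The use of maximal annihilators below is borrowed from the theory of rings with polynomial identities.

\begin{lemma}\label{module}
\begin{itemize}
\item[(i)] Annihilators of submodules of $A$ satisfy the ascending chain condition.
\item[(ii)] Let $\mathcal B$ be a non-empty family of non-zero submodules of $A$. Suppose that $JB\in\mathcal B$ whenever $B\in\mathcal B$, $J$ is an ideal and $JB\ne0$. Then some member of $\mathcal B$ is contained in $Z(H)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For each $r\in\Z[H]$, fix an equation $w_r$ such that $w_r(a)=ra$ for all $a\in A$. For an ideal $J$, let $V(J)$ be the solution set of $\{w_r:r\in J\}$. If $J=\ann(B)$, then $J=\ann(A\cap V(J))$. Therefore a strictly increasing chain of annihilators gives a strictly decreasing chain of solution sets.

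(ii) Choose $B\in\mathcal B$ such that $P=\ann(B)$ is maximal. If an ideal $J$ is not contained in $P$, then $JB\in\mathcal B$ and $\ann(JB)\supseteq P$, so $\ann(JB)=P$. Repeating this argument gives
\begin{equation}\label{prime}
J_1\cdots J_tB\ne0\quad\text{whenever none of the ideals }J_1,\dots,J_t\text{ is contained in }P.
\end{equation}
Suppose that $x_0,\dots,x_n$ lie in distinct cosets of $C_H(B)$. For $i<j$, the ideal $J_{ij}$ generated by $x_i-x_j$ is not contained in $P$. For each $\varphi$ as in ($*$), two of the $x_i$ act in the same way on $\varphi(A)$, so some $J_{ij}$ annihilates $\varphi(A)$. The product of all the $J_{ij}$ thus annihilates every $\varphi(A)$, and hence $A$. This contradicts \eqref{prime}. So the solution set $C_H(B)$ has index at most $n$, and it equals $H$ because $H\in\NN$.
\end{proof}

\begin{lemma}\label{powers}
There is $m\ge1$ such that $mA\subseteq Z(H)$.
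\end{lemma}

\begin{proof}
By Lemma \ref{module}(i), the increasing chain of ideals $\ann(k!A)$ is eventually constant. Let $m=k!$ with $k$ large enough, and put $B=mA$ and $R=\Z[H]/\ann(B)$. Then $\ann(tB)=\ann(B)$ for all $t\ge1$, so the additive group of $R$ is torsion-free.

We claim that $R$ has no non-zero ideal of square zero. By ($*$), the group $H/C_H(A)$ embeds in a product of groups of order at most $n$, so it is locally finite. By Maschke's theorem, $R\otimes\Q$ is a directed union of semisimple algebras. Thus for each $r\in R$ there is $s\in R\otimes\Q$ with $r=rsr$. Choose $t\ge1$ with $ts\in R$. If $r$ lies in an ideal of square zero, then $tr=r(ts)r=0$, whence $r=0$.

Let $I$ be the augmentation ideal of $\Z[H]$, and suppose that $IB\ne0$. Apply Lemma \ref{module}(ii) to the family of non-zero submodules $JB$, where $J\subseteq I$ is an ideal. We obtain such an ideal $J$ with $JB\ne0$ and $J^2B\subseteq IJB=0$. This contradicts the claim. Hence $IB=0$, that is, $B\subseteq Z(H)$.
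\end{proof}

\begin{lemma}\label{bounded}
If $H\in\NN$ embeds in a product of groups of order at most $q$, then $H$ is nilpotent.
\end{lemma}

\begin{proof}
Let $\varphi$ range over a point-separating family of homomorphisms with $|\varphi(H)|\le q$. For every $k$, we have $Z_k(H)=\bigcap_\varphi\varphi^{-1}(Z_k(\varphi(H)))$. Therefore $Z_q(H)=Z_{q+1}(H)$, and $H/Z_q(H)$ again embeds in a product of groups of order at most $q$. By Lemma \ref{component}(ii), we may assume that $Z(H)$ is trivial, and we must show that $H$ is trivial.

Lemma \ref{module}(ii), applied to the family of all non-zero submodules, shows that $H$ has no non-trivial abelian normal subgroup. Suppose that $H$ is non-trivial. Centralizers in $H$ satisfy the ascending chain condition, since $C\mapsto C_H(C)$ is an order-reversing involution on them. Choose a non-trivial normal subgroup $M$ with maximal centralizer.

Let $M_1,M_2\subseteq M$ be non-trivial normal subgroups of $H$. If their intersection were trivial, we would have $M_2\subseteq C_H(M_1)=C_H(M)$, and $M_2$ would be abelian. So any finite number of such subgroups have non-trivial intersection.

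Suppose that $x_0,\dots,x_q$ lie in distinct cosets of $C_H(M)$, and let $M_{ij}$ be the normal closure of $x_i^{-1}x_j$ for $i<j$. Since $M_{ij}$ does not centralize $M$, the subgroup $M_{ij}\cap M$ is non-trivial. Hence $\bigcap_{i<j}M_{ij}$ is non-trivial. However, every $\varphi$ is trivial on some $M_{ij}$, a contradiction. Thus $C_H(M)$ has finite index, so $C_H(M)=H$. This is impossible, as $Z(H)$ is trivial.
\end{proof}

We need two known results. The second is a consequence of the Tits alternative \cite{Ti}.

\begin{fact}\label{ThomTits}
\begin{itemize}
\item[(i)] \cite[Corollary 1.2]{Th} For every $n$ and $\varepsilon>0$, there is a non-trivial word $w$ in the free group of rank two such that $\|w(u,v)-1\|\le\varepsilon$ for all $u,v\in U(n)$.
\item[(ii)] \cite[Section 2]{Th} If $G$ has no free subgroup of rank two, then the image of every representation of $G$ is virtually abelian.
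\end{itemize}
\end{fact}

\noindent{\bf Proof of Theorem \ref{A}:}
Let $w_k$ be given by Fact \ref{ThomTits}(i) for $n=k$ and $\varepsilon=2^{-k}$. If $a,b\in G$ were free generators of a free group, then $(w_k(a,b))$ would be summable. Hence Fact \ref{ThomTits}(ii) applies to $G$.

Let $\mathcal R_n$ consist of the representations of $G$ of degree at most $n$ whose image has an abelian normal subgroup of index at most $n$. These families increase, and every representation lies in one of them. If none of them separated points, we could choose $g_n\ne e$ killed by all members of $\mathcal R_n$, and $(g_n)$ would be summable. Fix $n$ such that $\mathcal R_n$ separates points.

Lemmas \ref{DCC} and \ref{component}(i) give a normal subgroup $N\in\NN$ of finite index that is a solution set. It is closed, and hence open, in every group topology on $G$. For $\rho\in\mathcal R_n$, let $T_\rho$ be an abelian normal subgroup of index at most $n$ in $\rho(N)$. Put $A=\grp{x^{n!}:x\in N}$. Since $\rho(A)\subseteq T_\rho$ for all $\rho\in\mathcal R_n$, the normal subgroup $A$ of $N$ is abelian and satisfies ($*$). By Lemma \ref{powers}, the group $H=N/Z(N)$ has finite exponent, say $\ell$.

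For $\rho\in\mathcal R_n$, let $N$ act by conjugation on the linear span of $\rho(N)$. This gives a linear representation of $H$ of degree at most $n^2$, and these representations separate the points of $H$. The image of each has an abelian subgroup of index at most $n$ and of exponent dividing $\ell$. That subgroup is diagonalizable, so the image has order at most $n\ell^{n^2}$. By Lemmas \ref{component}(ii) and \ref{bounded}, $H$ is nilpotent. Therefore $N$ is nilpotent.
\qed

\section{Proof of Theorem \ref{B}}\label{sec:proofB}

We use the scheme of \cite{HMRS}, in which limits are taken along ultrafilters built from long finite blocks and an almost disjoint family. That construction prescribes the values of linear forms. Commutators force us to prescribe the values of multilinear forms, and this is the purpose of Lemmas \ref{interpolation} and \ref{regular}.

Take variables $x_{i,\xi}$, where $1\le i\le d$ and $\xi<\cont$. We call $i$ the {\em layer} and $\xi$ the {\em index} of the variable. For $T\subseteq\{1,\dots,d\}$, let $W_T$ be the $\F_p$-span of the monomials $\prod_{i\in T}x_{i,\xi_i}$, so that $W_\emptyset=\F_p$. Its elements are the {\em forms of type $T$}, and sums of forms are {\em multiaffine polynomials}. We regard them as continuous functions on the compact space $\Omega=\F_p^{\,d\times\cont}$, which carries the uniform product measure $\Pr$. A non-zero multiaffine polynomial is a non-zero function.

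Our group is
\[
G=\Bigl\{1+\sum_{1\le i<j\le d+1}w_{ij}e_{ij}\ :\ w_{ij}\in W_{\{i,\dots,j-1\}}\Bigr\},
\]
where the $e_{ij}$ are matrix units. It is a $p$-group of size $\cont$ and of class at most $d$. For each $\varphi\in\Omega$, the evaluation $g\mapsto g(\varphi)$ is a homomorphism into the finite unitriangular group $UT_{d+1}(\F_p)$.

An {\em $m$-set} is a non-empty subset of $\Omega$ defined by at most $m$ multiaffine equations.

\begin{lemma}\label{Warning}
Every $m$-set has measure at least $p^{-dm}$.
\end{lemma}

\begin{proof}
Use induction on the number of layers. Fix the last layer at its value in some solution. The remaining layers then solve the system with probability at least $p^{-(d-1)m}$. For each such choice, the system is a consistent affine system in the last layer, so it holds with probability at least $p^{-m}$.
\end{proof}

Let $u$ be a sum of forms whose types all have largest element $t$. Write $u=\sum_\xi u_\xi x_{t,\xi}$, and define the {\em bias} of $u$ by
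\[
\beta(u)=\Pr(u_\xi=0\text{ for all }\xi).
\]
The following inequality is essentially due to Lovett \cite{Lo}.

\begin{lemma}\label{bias}
Let $u=\sum_Tu_T$ be as above, with $u_T\in W_T$, and let $S$ be maximal among the types with $u_S\ne0$. Then $\beta(u)\le\beta(u_S)$.
\end{lemma}

\begin{proof}
Fix the layers outside $S$. The equations $u_\xi=0$ become multiaffine in the layers of $S\setminus\{t\}$, and their components of type $S\setminus\{t\}$ are the $(u_S)_\xi$. An affine system holds with no greater probability than its homogeneous part. Apply this in each of these layers in turn.
\end{proof}

\begin{lemma}\label{interpolation}
Let $E$ be an $m$-set and let $H$ be a finite indexed family of forms of non-empty types. Suppose that every non-trivial linear combination of members of $H$ of one type has bias at most $p^{-(d+1)(m+|H|)}$. Then for each $v:H\to\F_p$, some point of $E$ satisfies all but at most $dm$ of the equations $h=v(h)$, $h\in H$.
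\end{lemma}

\begin{proof}
Let $H_t$ consist of the members of $H$ whose type has largest element $t$. By induction on $t$, we find $\varphi_t\in E$ satisfying all but at most $tm$ of the equations for $H_1\cup\dots\cup H_t$. Let $\varphi_0$ be any point of $E$.

Given $\varphi_{t-1}$, keep its layers above $t$ fixed. Write $y$ for the layers below $t$ and $x$ for layer $t$, so that $\varphi_{t-1}=(y_0,x_0)$. Let $Y$ be the set of $y$ such that $(y,x_0)\in E$ and $y$ satisfies all those equations for $H_1\cup\dots\cup H_{t-1}$ that $y_0$ satisfies. By Lemma \ref{Warning}, $\Pr(Y)\ge p^{-d(m+|H|)}$. By Lemma \ref{bias}, the linear forms $h(y,\cdot)$, $h\in H_t$, are linearly dependent with probability at most
\[
(p^{|H|}-1)\,p^{-(d+1)(m+|H|)}<\Pr(Y).
\]
Choose $y\in Y$ for which they are independent. The map $x\mapsto(h(y,x))_{h\in H_t}$ is then onto $\F_p^{H_t}$. It takes the non-empty affine space $\{x:(y,x)\in E\}$ onto an affine subspace of codimension at most $m$. Such a subspace contains a vector that differs from $v|_{H_t}$ in at most $m$ coordinates. Choose a corresponding $x$ and put $\varphi_t=(y,x)$. The earlier equations do not involve $x$, so they are preserved.
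\end{proof}

The next fact goes back to Bhowmick and Lovett \cite{BL}. Janzer \cite{Ja} and Mili\'cevi\'c \cite{Mi} proved it with polynomial bounds, which we do not need.

\begin{fact}\label{prank}
For every $\varepsilon>0$ there is $r=r(\varepsilon,p,d)$ with the following property. If $|T|\ge2$ and $w\in W_T$ has bias at least $\varepsilon$, then $w$ is a sum of $r$ products $ab$, each with $a\in W_S$ and $b\in W_{T\setminus S}$ for some non-empty $S\subsetneq T$.
\end{fact}

Let $M\subseteq\omega$ be infinite. For $1\le j\le s$, let $(h^j_n)_{n\in M}$ be a sequence of forms of a non-empty type $T_j$, and write $h_n=(h^1_n,\dots,h^s_n)$. We call this family {\em regular} if
\[
\lim_{n\in M}\ \beta\Bigl(w+\sum_{j:\,T_j=T}\lambda_jh_n^j\Bigr)=0
\]
for all $T$, all $w\in W_T$ and all non-zero coefficient vectors $(\lambda_j)_{T_j=T}$.

A polynomial in new variables $z_1,\dots,z_s$ {\em has type $T$} if it is a sum of terms $w\prod_{j\in J}z_j$, where $w\in W_S$ and the sets $S$ and $T_j$ ($j\in J$) are pairwise disjoint with union $T$. A {\em pattern} is a unitriangular matrix $\Gamma(z_1,\dots,z_s)$ whose $(i,j)$ entry has type $\{i,\dots,j-1\}$ for all $i<j$. Substituting forms of types $T_1,\dots,T_s$ into a pattern gives an element of $G$. The next lemma is a sequential version of the regularization procedure of Green and Tao \cite{GT}.

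\begin{lemma}\label{regular}
For every sequence $(g_n)$ in $G$, there are an infinite set $M$, a regular family $(h_n)_{n\in M}$ and a pattern $\Gamma$ such that $g_n=\Gamma(h_n)$ for all $n\in M$.
\end{lemma}

\begin{proof}
Start with the sequences of entries of $g_n$ above the diagonal. If the current family is not regular, then after shrinking $M$ some combination $u_n=w+\sum\lambda_jh^j_n$ of type $T$ has bias bounded away from zero. If $|T|=1$, this means that $u_n=0$. Otherwise, by Fact \ref{prank} and a further shrinking of $M$, we have $u_n=\sum_{i\le r}a_n^ib_n^i$, where the factors have fixed non-empty types properly contained in $T$.

In either case, solve for one sequence $h^j$ with $\lambda_j\ne0$ and substitute the result into the pattern. Remove $h^j$ from the family and add the sequences $a^i$ and $b^i$, if there are any. List the numbers of sequences whose types have size $d,d-1,\dots,1$. This list decreases lexicographically at each step, so the process terminates.
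\end{proof}

Enumerate all sequences in $G$ as $(g^\alpha_n)_n$, $\alpha<\cont$. For each $\alpha$, Lemma \ref{regular} supplies $M_\alpha$, a pattern $\Gamma^\alpha$ and a regular family $h^\alpha_n=(h_n^{\alpha,j})_{j\le s_\alpha}$ with types $T_{\alpha,j}$. Since $\cont$ has uncountable cofinality, we can recursively choose pairwise distinct indices $\xi(\alpha,j)<\cont$ such that $\xi(\alpha,j)$ exceeds every index occurring in the tuples $h^\alpha_n$. Put
\[
z^{\alpha,j}=\prod_{i\in T_{\alpha,j}}x_{i,\xi(\alpha,j)},\qquad z^\alpha=(z^{\alpha,j})_{j\le s_\alpha}.
\]
Define integers by
\[
m_0=0,\qquad \ell_k=(k+1)\bigl(d(m_k+k)+1\bigr),\qquad m_{k+1}=m_k+k+k\ell_k.
\]
For each $\alpha$, choose pairwise disjoint sets $I^\alpha_k\subseteq M_\alpha$ with $|I^\alpha_k|=\ell_k$ such that every non-trivial linear combination of forms of one type from $\{h_n^{\alpha,j}:j\le s_\alpha,\ n\in I_k^\alpha\}$ has bias at most $p^{-(d+1)m_{k+1}}$. Regularity allows us to pick the elements of $I_k^\alpha$ one at a time, since the forms already picked have only finitely many linear combinations. Lemma \ref{interpolation} now gives the following.
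\begin{itemize}
\item[($\dagger$)] If $k\ge s_\alpha$ and $v\in\F_p^{s_\alpha}$, then every $(m_k+k)$-set contains an $m_{k+1}$-set on which $h^\alpha_n=v$ for all $n\in I^\alpha_k$ outside a fixed set of size at most $\ell_k/(k+1)$.
\end{itemize}
Indeed, we add to the defining system those of the at most $k\ell_k$ equations that hold at the point given by the lemma.

Let $\W$ be a free ultrafilter on $\omega$. The sets $U\subseteq M_\alpha$ with $\lim_\W|I^\alpha_k\setminus U|/\ell_k=0$ form a filter containing the cofinite subsets of $M_\alpha$. Extend it to an ultrafilter $\U(\alpha,\W)$. Fix pairwise almost disjoint infinite subsets $A$ and $A_\alpha$ ($\alpha<\cont$) of $\omega$. Choose free ultrafilters $\W_\alpha\ni A_\alpha$, and put $\U_\alpha=\U(\alpha,\W_\alpha)$. We call $\varphi\in\Omega$ {\em coherent} if
\begin{equation}\label{coherent}
z^\alpha(\varphi)=\lim_{\U_\alpha}h^\alpha_n(\varphi)
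\end{equation}
for all $\alpha<\cont$.

\begin{lemma}\label{points}
Let $O\subseteq\Omega$ be non-empty and open, let $\gamma<\cont$, and let $v_k\in\F_p^{s_\gamma}$ for $k\in A$. Then there is a coherent $\varphi\in O$ such that, for all sufficiently large $k\in A$,
\[
|\{n\in I^\gamma_k:h^\gamma_n(\varphi)\ne v_k\}|\le\ell_k/(k+1).
\]
\end{lemma}

\begin{proof}
We may assume that $O$ is defined by fixing finitely many variables. Then $O$ is an $m_{k_0}$-set for some $k_0\ge s_\gamma$. By closing off, we find countable sets $C,\Xi\subseteq\cont$ such that:
\begin{itemize}
\item $\gamma\in C$, and $\Xi$ contains the indices of the variables defining $O$;
\item $\Xi$ contains all indices occurring in the tuples $h^\alpha_n$ with $\alpha\in C$;
\item $\xi(\alpha,j)\in\Xi$ if and only if $\alpha\in C$.
\end{itemize}
Removing finitely many points from $A$ and from each $A_\alpha$ with $\alpha\in C$, we obtain pairwise disjoint sets $B$ and $B_\alpha$ such that $\min B\ge k_0$ and $\min B_\alpha\ge\max\{k_0,s_\alpha\}$.

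We build a decreasing sequence of $m_k$-sets $E_k$, $k\ge k_0$, starting with $E_{k_0}=O$. If $k\in B_\alpha$, let $v$ be a value of $z^\alpha$ on $E_k$, and apply ($\dagger$) to $\alpha$, $v$ and the $(m_k+k)$-set $E_k\cap\{z^\alpha=v\}$ to get $E_{k+1}$. If $k\in B$, apply ($\dagger$) to $\gamma$, $v_k$ and $E_k$. In all other cases put $E_{k+1}=E_k$.

By compactness, there is $\varphi\in\bigcap_kE_k$. It lies in $O$, satisfies the required inequality for $k\in B$, and satisfies \eqref{coherent} for $\alpha\in C$. These properties depend only on the variables with index in $\Xi$.

We now modify $\varphi$ by recursion on the indices $\xi\notin\Xi$. Suppose that $\xi=\xi(\alpha,j)$, so that $\alpha\notin C$. The values $h_n^{\alpha,j}(\varphi)$ are already final, since they involve only smaller indices. Give one factor of $z^{\alpha,j}$ the value $\lim_{\U_\alpha}h_n^{\alpha,j}(\varphi)$, and give its other factors the value $1$. Leave the variables with other indices unchanged. The resulting point is coherent.
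\end{proof}

\noindent{\bf Proof of Theorem \ref{B}:}
Give $G$ the weak topology of the homomorphisms $g\mapsto g(\varphi)$ with $\varphi$ coherent. By Lemma \ref{points}, coherent points are dense in $\Omega$, so this group topology is Hausdorff. By \eqref{coherent}, the element $\Gamma^\alpha(z^\alpha)$ of $G$ is the $\U_\alpha$-limit of the sequence $g_n^\alpha=\Gamma^\alpha(h^\alpha_n)$, $n\in M_\alpha$. Hence $G$ is countably compact.

Suppose that $K$ is an infinite compact subset of $G$, and let $(g^\gamma_n)$ be an injective sequence in $K$. Choose distinct $a,b\in M_\gamma$ and $\psi\in\Omega$ with $g^\gamma_a(\psi)\ne g^\gamma_b(\psi)$. Let $O$ be the set of points agreeing with $\psi$ on the finitely many variables that occur in the coefficients of $\Gamma^\gamma$. For each free ultrafilter $\W\ni A$, let $g_\W\in K$ be the $\U(\gamma,\W)$-limit of $(g_n^\gamma)$.

Given two such ultrafilters $\W\ne\W'$, choose $P\in\W\setminus\W'$. Apply Lemma \ref{points} with $v_k=h^\gamma_a(\psi)$ for $k\in P$ and $v_k=h^\gamma_b(\psi)$ for $k\notin P$. The resulting coherent point $\varphi$ satisfies
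\[
g_\W(\varphi)=g^\gamma_a(\psi)\ne g^\gamma_b(\psi)=g_{\W'}(\varphi).
\]
Therefore $|K|\ge2^\cont>|G|$, a contradiction.

Finally, let $N$ be a subgroup of finite index in $G$. For each $i\le d$, it meets the infinite subgroup $1+W_{\{i\}}e_{i,i+1}$ in some element $1+a_ie_{i,i+1}$ with $a_i\ne0$. The iterated commutator of these $d$ elements is $1+a_1\cdots a_d\,e_{1,d+1}\ne1$. So $N$ has class exactly $d$.
\qed

\section{Proofs of Theorems \ref{C} and \ref{D}}\label{sec:proofC}

The following estimate is of the kind obtained by Nikolov and Segal \cite{NS}. We include a proof.

\begin{lemma}\label{gap}
Let $L$ be a finite nilpotent group. A word $w$ that is not an identity of $L$ takes a value other than $e$ with probability at least $|L|^{-|L|}$.
\end{lemma}

\begin{proof}
Passing to a Sylow factor, we may assume that $L$ is a $p$-group. The augmentation ideal $I$ of $\F_p[L]$ then satisfies $I^{|L|}=0$. Write each letter $y$ of $w$ as $1+(y-1)$ and expand. This expresses the function $w-1:L^k\to\F_p[L]$ as a sum of functions, each depending on fewer than $|L|$ coordinates.

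Choose a basis of the space $\F_p^L$ of functions on $L$ that contains the constant $1$, and expand $w-1$ in the product basis of $\F_p^{L^k}$. Take a non-zero term whose set $S$ of non-constant factors is maximal. Then $|S|<|L|$. However the coordinates outside $S$ are fixed, this term keeps its coefficient, so the restricted function is non-zero. Hence $w\ne e$ with probability at least $|L|^{-|S|}$.
\end{proof}

The next construction follows a method familiar from the abelian case, in which countable subgroups are made closed and are given many continuous homomorphisms; see \cite{GM}.

\begin{lemma}\label{embedding}
Let $K\in\V$ be a non-trivial compact metrizable group, $U$ an open neighbourhood of $e$ in $K$, and $\delta>0$. Suppose that every word that is not an identity of $\V$ takes values in $K\setminus U$ with Haar probability at least $\delta$. Then the $\V$-free group $F$ of rank $\cont$ embeds in $K^\cont$ as a $G_\delta$-dense subgroup without infinite compact subsets.
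\end{lemma}

\begin{proof}
Let $X$ be the set of free generators of $F$, and let $\Psi$ be the set of maps from countable subsets of $X$ to $K$. Then $|\Psi|=\cont$. For all countable $J\subseteq\Psi$ and $s\in K^J$, choose pairwise distinct generators $b_{J,s}\in X\setminus\bigcup_{\psi\in J}\operatorname{dom}\psi$. Extend each $\psi\in\Psi$ to a homomorphism $\tilde\psi:F\to K$ such that $\tilde\psi(b_{J,s})=s(\psi)$ whenever $\psi\in J$. The image of the diagonal homomorphism $F\to K^\Psi$ projects onto every countable subproduct, so it is $G_\delta$-dense.

Let $(w_k)$ be a sequence in $F\setminus\{e\}$. It lies in $\grp Y$ for some countable $Y\subseteq X$. The set of $\psi\in K^Y$ with $\tilde\psi(w_k)\notin U$ for infinitely many $k$ has measure at least $\delta$, and so is non-empty. Thus the diagonal homomorphism is injective, and the induced topology on $F$ has no non-trivial convergent sequences.

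We claim that $\grp Y$ is closed for every countable $Y\subseteq X$. Let $w\notin\grp Y$, and choose a countable $Z$ with $Y\subseteq Z\subseteq X$ and $w\in\grp Z$. Let $r:\grp Z\to\grp Y$ be the retraction sending $Z\setminus Y$ to $e$. Since $r(w)\ne w$, there is $\psi\in K^Z$ with $\tilde\psi(w)\ne\tilde\psi(r(w))$. Put $\chi=(\tilde\psi\circ r)|_Z$. The continuous homomorphisms $\tilde\psi$ and $\tilde\chi$ agree on $\grp Y$ and differ at $w$, which proves the claim.

An infinite compact subset of $F$ would therefore meet some $\grp Y$ in a countably infinite compact set. Such a set contains a non-trivial convergent sequence, which is impossible.
\end{proof}

\noindent{\bf Proof of Theorem \ref{C}:}
The implication (ii)$\to$(i) is clear.

(i)$\to$(iii) Let $N$ be the subgroup given by Corollary \ref{Acor}. Infinitely many free generators $x_0,x_1,\dots$ lie in one coset of $N$. The elements $x_{2i}^{-1}x_{2i+1}$ of $N$ freely generate a $\V$-free group, as one sees by sending each $x_{2i}$ to $e$. So every identity of $N$ holds in $\V$.

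(iii)$\to$(ii) Let $c$ be the nilpotency class of $\V$. The $\V$-free group $E$ of rank $c$ generates $\V$ \cite[35.12]{Ne}. If $\V$ has finite exponent, then $E$ is finite, and Lemmas \ref{gap} and \ref{embedding} apply with $K=E$ and $U=\{e\}$.

Otherwise $\V$ contains all abelian groups. The group $E/Z(E)$ is finitely generated, nilpotent and torsion, hence finite. By Schur's theorem, $E'$ is finite. Since $E$ is residually finite, it has a finite quotient $L$ in which $E'$ embeds. Put $K=L\times\T$ and $U=\{e\}\times V$, where $V$ is the open half-circle centred at the identity.

Let $w$ be a word that is not an identity of $\V$. If some variable has non-zero exponent sum in $w$, then the $\T$-coordinate of $w$ is uniformly distributed, and it lies outside $V$ with probability $1/2$. If not, then $w$ takes a non-trivial value in $E'$, so it is not an identity of $L$, and Lemma \ref{gap} applies. Thus the hypothesis of Lemma \ref{embedding} holds.
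\qed

\medskip
\noindent{\bf Proof of Corollary \ref{Ccor}:}
For (iii)$\to$(ii), apply Lemmas \ref{gap} and \ref{embedding} to $K=L$ and the variety it generates. The implication (ii)$\to$(i) is clear. If (i) holds, then the closure of the subgroup given by Corollary \ref{Acor} is an open nilpotent subgroup of $L^\cont$. It contains a copy of $L$, which gives (iii).
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{D}:}
(i)$\to$(ii) Regard $G$ as the group of characters of $A=\widehat G$. Write $A$ as the union of a continuous increasing chain $(A_\alpha)_{\alpha<\kappa^+}$ of subgroups of size at most $\kappa$, with $A_0=\{0\}$. A dense $\kappa$-bounded subgroup $D$ of $G$ maps onto each $\widehat{A_\alpha}$, since this group has weight at most $\kappa$.

Let $V$ be the open half-circle centred at $0\in\T$. It contains no non-trivial subgroup. So for each $a\in A_{\alpha+1}\setminus A_\alpha$ there is $x_a\in D$ that vanishes on $A_\alpha$ and satisfies $x_a(a)\notin V$. Let $C$ be the closure of $\{x_a:a\ne0\}$ in $G$.

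A non-zero point $x\in C$ does not vanish on some $A_\beta$, whereas every $x_a$ with $a\notin A_\beta$ does. Hence $x$ lies in the closure of $\{x_a:0\ne a\in A_\beta\}$, which is contained in $D$. Thus $C$ is a compact subset of $D$. Only the zero character maps $C$ into $V$, so $\widehat D$ is discrete.

(ii)$\to$(iii) This is \cite[Corollary 2.4]{DS}.

(iii)$\to$(i) Suppose that $w(G)\ge\lambda=\kappa^{++}$. Then $G$ admits a continuous homomorphism onto $K^\lambda$, where $K$ is $\T$ or a cyclic group of prime order \cite[Fact 8.1]{DS}. Preimages of dense $\kappa$-bounded subgroups under this map are dense and $\kappa$-bounded \cite[Fact 6.2]{DS}. It therefore suffices to find a dense $\kappa$-bounded subgroup of $K^\lambda$ without compact subsets of weight $\lambda$.

Take subsets $a_\xi$ ($\xi<\lambda$) of $\kappa^+$, each of size $\kappa^+$, whose pairwise intersections have size at most $\kappa$. Such a family exists because $\kappa^+$ is regular. Let $D$ consist of the pairs $(x,y)\in K^{\kappa^+}\times K^\lambda$ such that, for each $\xi$, we have $x(\beta)=y(\xi)$ for all but at most $\kappa$ many $\beta\in a_\xi$.

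This subgroup is $\kappa$-bounded, since for each $\xi$ the exceptional sets of $\kappa$ many of its elements have a union of size at most $\kappa$. It is also dense. Indeed, given finitely many prescribed values, shrink the relevant $a_\xi$ by at most $\kappa$ points each, so that they become disjoint and avoid the prescribed coordinates. Put $x=y(\xi)$ on these sets and give all remaining coordinates the value $0$. Finally, the projection $D\to K^{\kappa^+}$ is injective, so compact subsets of $D$ have weight at most $\kappa^+$.
\qed

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:Q8}
{\em The converse of Theorem \ref{A} fails for individual groups.} The direct sum of countably many copies of the quaternion group has class $2$ and exponent $4$. The centralizers of its initial finite subsums form a strictly decreasing chain. By Lemma \ref{DCC}, it contains a summable sequence.
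\end{example}

Dikranjan and Shakhmatov asked whether every dense projectively $w$-compact subgroup of a compact abelian group determines it \cite[Question 2.5]{DS}. The answer is negative.

\begin{example}
{\em The group $\Z(2)^\cont$ has a dense projectively $w$-compact subgroup that does not determine it.} Let $B$ be the direct sum inside $\Z(2)^\omega$, and let $I=\operatorname{Hom}(B,\Z(2))\times\omega_1$. Let $S$ be the direct sum inside $\Z(2)^I$. Define $y:B\to\Z(2)^I$ by $y(b)(\chi,\alpha)=\chi(b)$. Then
\[
D=\{(b,y(b)+s):b\in B,\ s\in S\}
\]
is a dense subgroup of $G=\Z(2)^\omega\times\Z(2)^I$, and $|D|=\cont$.

Every compact $C\subseteq D$ has finite projection to $B$. Otherwise $C$ contains points $(b_n,y(b_n)+s_n)$ with the $b_n$ linearly independent. Choose $\alpha$ such that all $s_n$ vanish on $\operatorname{Hom}(B,\Z(2))\times\{\alpha\}$. Every sequence of zeros and ones has the form $(\chi(b_n))_n$, so distinct ultrafilters give distinct limits of these points. Then $|C|\ge2^\cont$, which is impossible. It follows that each compact subset of $D$ is annihilated by a non-zero continuous character. Hence $\widehat D$ is not discrete.

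Now let $f:D\to H$ be a continuous surjective homomorphism, extended to $G$. If $H$ is metrizable, then it is finite or contains a non-trivial convergent sequence, so it has a compact subset of weight $w(H)$. Otherwise $H_1=f(\{0\}\times\Z(2)^I)$ has weight $w(H)$, because $f(G)/H_1$ is metrizable. The unit vectors together with $0$ form a compact subset of $S$ that no non-zero continuous character annihilates. So $S$ determines $\Z(2)^I$. By \cite[Corollary 2.4]{DS}, the subgroup $f(\{0\}\times S)$ of $H$ has a compact subset of weight $w(H_1)=w(H)$.
\end{example}

\section{Final remarks and open questions}\label{sec:final}

Theorems \ref{A} and \ref{C} give a complete answer for relatively free groups of infinite rank. For individual groups, Theorem \ref{A} reduces the problem to the nilpotent case, and Example \ref{ex:Q8} shows that a further condition is needed there.

\begin{question}
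Which nilpotent groups $N$ with $N/Z(N)$ of finite exponent have no non-trivial convergent sequences in their Bohr topology?
\end{question}

The proof of Theorem \ref{B} uses the fact that the entries of a product of generic unitriangular matrices are affine in each layer of variables. We do not know whether this can be avoided.

\begin{question}
Let $L$ be a finite nilpotent group. Does $L^\cont$ contain, in ZFC, a dense countably compact subgroup without non-trivial convergent sequences?
\end{question}

By Corollary \ref{Ccor}, no other finite group has this property.

\begin{thebibliography}{99}

\bibitem{BMR} G. Baumslag, A. Myasnikov and V. Remeslennikov, Algebraic geometry over groups I. Algebraic sets and ideal theory, J. Algebra 219 (1999), 16--79.

\bibitem{BL} A. Bhowmick and S. Lovett, Bias vs structure of polynomials in large fields, and applications in effective algebraic geometry and coding theory, arXiv:1506.02047.

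\bibitem{Br} R. M. Bryant, The verbal topology of a group, J. Algebra 48 (1977), 340--346.

\bibitem{CRT} W. W. Comfort, S. U. Raczkowski and F. J. Trigos-Arrieta, The dual group of a dense subgroup, Czechoslovak Math. J. 54 (2004), 509--533.

\bibitem{CR} W. W. Comfort and K. A. Ross, Pseudocompactness and uniform continuity in topological groups, Pacific J. Math. 16 (1966), 483--496.

\bibitem{DS} D. Dikranjan and D. Shakhmatov, Metrization criteria for compact groups in terms of their dense subgroups, arXiv:1102.5077.

\bibitem{GM} J. Galindo and S. Macario, Pseudocompact group topologies with no infinite compact subsets, J. Pure Appl. Algebra 215 (2011), 655--663.

\bibitem{Gl} I. Glicksberg, Uniform boundedness for groups, Canad. J. Math. 14 (1962), 269--276.

\bibitem{GT} B. Green and T. Tao, The distribution of polynomials over finite fields, with applications to the Gowers norms, Contrib. Discrete Math. 4 (2009), 1--36.

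\bibitem{He} S. Hern\'andez, The Bohr topology of discrete nonabelian groups, J. Lie Theory 18 (2008), 733--746.

\bibitem{HMRS} M. Hru\v s\'ak, J. van Mill, U. A. Ramos-Garc\'\i a and S. Shelah, Countably compact groups without non-trivial convergent sequences, Trans. Amer. Math. Soc. 374 (2021), 1277--1296.

\bibitem{Ja} O. Janzer, Polynomial bound for the partition rank vs the analytic rank of tensors, Discrete Anal. 2020, Paper No. 7.

\bibitem{Lo} S. Lovett, The analytic rank of tensors and its applications, Discrete Anal. 2019, Paper No. 7.

\bibitem{Mi} L. Mili\'cevi\'c, Polynomial bound for partition rank in terms of analytic rank, Geom. Funct. Anal. 29 (2019), 1503--1530.

\bibitem{Ne} H. Neumann, Varieties of Groups, Springer, 1967.

\bibitem{NS} N. Nikolov and D. Segal, A characterization of finite soluble groups, Bull. London Math. Soc. 39 (2007), 209--213.

\bibitem{RST} V. de Oliveira Rodrigues, P. J. Szeptycki and A. H. Tomita, Countable compactness in powers of topological groups and Ramsey theoretic variations of compactness, arXiv:2608.08943.

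\bibitem{Si} S. M. Sirota, The product of topological groups and extremal disconnectedness, Math. USSR-Sb. 8 (1969), 169--180.

\bibitem{Th} A. Thom, Convergent sequences in discrete groups, Canad. Math. Bull. 56 (2013), 424--433; arXiv:1003.4093.

\bibitem{Ti} J. Tits, Free subgroups in linear groups, J. Algebra 20 (1972), 250--270.

\bibitem{TR} J. Trianon Fraga and V. de Oliveira Rodrigues, The Wallace problem and countably compact torsion-free Abelian groups in ZFC, arXiv:2608.17317.

\end{thebibliography}

\end{document}
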